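\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\UEED}{\textsc{Undirected Eulerian Edge Deletion}}
\newcommand{\UCOED}{\textsc{Undirected Connected Odd Edge Deletion}}
\newcommand{\DEED}{\textsc{Directed Eulerian Edge Deletion}}
\newcommand{\CCTJ}{\textsc{Co-Connected $T$-Join}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\parproblem}[3]{\par\medskip\noindent
  \fbox{\begin{minipage}{.95\textwidth}
  #1\hfill\textbf{Parameter:} $k$\\
  \textbf{Input:} #2\\
  \textbf{Question:} #3
  \end{minipage}}\par\medskip}

\title{Finding Even Subgraphs with a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Can a given graph be made Eulerian by deleting at most $k$ edges? This
question combines local constraints on degrees with the global constraint of
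connectivity. So do its analogue for digraphs and the variant which asks for a
connected graph with all degrees odd. Goyal, Misra, Panolan, Philip and Saurabh
solved all three problems deterministically in time $2^{(2+\omega)k}n^{\OO(1)}$,
using representative families of co-graphic matroids. We give a short
elementary proof of their theorem, with $16$ in place of $2^{2+\omega}$. Our
algorithm adds up one squared determinant for each closed walk of a certain
kind, by means of a single linear recurrence. The proof uses only Euler's
theorem and basic properties of determinants.
\end{abstract}

\section{Introduction}

In an edge-deletion problem we are given a graph and a budget $k$, and must
bring the graph into a prescribed class by removing at most $k$ edges. If the
class is defined by degree parities alone, then matching techniques solve the
problem in polynomial time. If the graph must also stay connected, then the
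problem becomes NP-hard~\cite{CaiY11,CyganMPPS14}, and one looks for algorithms
which are exponential only in $k$. In this paper we show that single-exponential
deterministic algorithms for three such problems need very little machinery.

\head{Our Problems.}
Call a graph \emph{even} if all its degrees are even, and call a digraph
\emph{balanced} if in-degree and out-degree agree at each vertex.
\emph{Eulerian} means connected and even for graphs, and strongly connected and
balanced for digraphs. We write $n$ and $m$ for the numbers of vertices and
edges of the input.

\parproblem{\UEED}{A connected graph $G$ and an integer $k$.}
{Can $G$ be made Eulerian by deleting at most $k$ edges?}

\parproblem{\UCOED}{A connected graph $G$ and an integer $k$.}
{Can at most $k$ edges be deleted so that $G$ stays connected and all its
degrees are odd?}

\parproblem{\DEED}{A strongly connected digraph $G$ and an integer $k$.}
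{Can $G$ be made Eulerian by deleting at most $k$ arcs?}

In each case a set of edges which does the job is a \emph{solution}.

\head{Previous Work.}
The parameterized study of these problems goes back to Cai and
Yang~\cite{CaiY11}. Cygan et al.~\cite{CyganMPPS14} solved the two Eulerian
problems in time $2^{\OO(k\log k)}n^{\OO(1)}$ by colour coding. Goyal et
al.~\cite{GoyalMPPS18} solved all three deterministically in time
$\OO(2^{(2+\omega)k}n^2m^3k^6)+m^{\OO(1)}$, where $\omega$ is the exponent of
matrix multiplication. They decompose a minimal solution into paths, build
path systems by dynamic programming, and prove that each table entry may be
pruned to a representative family in the co-graphic matroid. The pruning is
done by an algorithm of Lokshtanov et al.~\cite{LokshtanovMPS18}, which in turn
rests on deterministic matroid truncation and fast matrix multiplication.

The shortest treatment we know of is due to Eiben, Koana and
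Wahlstr\"om~\cite[Section~8.2]{EibenKW25}. They solve the Eulerian problems in
time $2^kn^{\OO(1)}$ by applying their determinantal sieve to a polynomial which
enumerates path systems, over a truncation of the co-graphic matroid. This is
faster than our algorithm, but it is randomized, and so does not give the
theorem of Goyal et al.

\head{Our Results and Methods.}
We prove the following.

\begin{theorem}\label{thm:main}
Each of \UEED, \UCOED\ and \DEED\ can be decided deterministically in time
$\OO(16^kk^5m^3)$. A solution, if there is one, can be found deterministically
in time $\OO(16^kk^5m^4)$.
\end{theorem}

Since $\omega\ge2$ and $m\le n^2$, both bounds are
$\OO(2^{(2+\omega)k}n^2m^3k^6)$. So Theorem~\ref{thm:main} contains the main
theorem of~\cite{GoyalMPPS18}.

The proof has three steps. We join a new vertex to the vertices of wrong
degree, so that by Euler's theorem we need only look for one closed walk. We
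give each walk a determinant which is nonzero exactly when its edges in $G$ are
distinct and can be deleted without disconnecting $G$. Finally we sum the
squares of these determinants over all the walks, by Laplace expansion. Squares
cannot cancel, so the sum is nonzero exactly when there is a solution.

The algorithm never stores, compares or discards partial solutions. Hence the
proof needs no representative families, no exchange argument and no structure
theory of minimal solutions. It also needs no polynomial for path systems, no
sieve, no finite fields and no randomness.

The ingredients have known sources. The co-graphic view of a solution, and the
indexing of a table by the current vertex and the terminals used so far, are
from~\cite{GoyalMPPS18}. Lemma~\ref{lem:cuts} is the textbook representation of
the co-graphic matroid~\cite{Oxley}. Lemma~\ref{lem:det} is the rank extractor
of Gabizon and Raz~\cite{GabizonR08}, a relative of the Wronskian criteria used
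for truncation in~\cite{LokshtanovMPS18}. Summing squared determinants over
walks is an idea of Brand, Dell and Husfeldt~\cite{BrandDH18} for
\textsc{$k$-Path}; Brand and Pratt~\cite{BrandP20} applied it to matroid
problems, using a table of minors. Our contribution is to combine these with the
reduction to one closed walk, which turns the whole algorithm into one
recurrence over $\mathbb{Z}[x]$. We prove everything we use except Euler's
theorem.

\section{Preliminaries}\label{sec:prelims}

We write $[t]=\{1,\dots,t\}$, and count operations on words of
$\OO(\log m)$ bits. We may assume that $m\ge2$ and $1\le k\le m$.

\head{Graphs and Directed Graphs.}
The input $G=(V,E)$ is a simple graph or digraph, and $G\setminus S$ denotes
$(V,E\setminus S)$. Arcs are also called edges. In a digraph, walks follow the
directions of the arcs, while ``connected'', ``component'', ``tree'' and
``cycle'' refer to the underlying undirected multigraph. We write
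$u\xrightarrow{e}v$ if a walk may go from $u$ to $v$ along the edge $e$. An edge
set is even (balanced) if the subgraph which it forms is.

\begin{proposition}[Euler; see~\cite{BangJensenG,Diestel}]\label{prop:euler}
For each vertex $z$ of an even multigraph (a balanced directed multigraph),
some closed walk from $z$ uses every edge of the component of $z$ exactly once.
Conversely, if a closed walk repeats no edge, then its edge set is even
(balanced).
\end{proposition}

\head{Edge Labels.}
Let $G$ be connected. If $G$ is undirected, give each edge an arbitrary
reference direction; this does not restrict walks. Fix a spanning tree, and let
$C_1,\dots,C_r$ be its fundamental cycles, each with a fixed sense of traversal.
Let $c_h(e)$ be $1$ if $C_h$ traverses $e$ forwards, $-1$ if it does so
backwards, and $0$ if $e$ is not on $C_h$. The \emph{label} of $e$ is the
polynomial
\[
  p_e(x)=\sum_{h=1}^{r}c_h(e)\,x^h .
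\]
Here $r\le m$, and all labels can be computed in time $\OO(m^2)$.

\begin{lemma}\label{lem:cuts}
Let $S\subseteq E$. The labels $p_e$, $e\in S$, are linearly independent over
$\RR$ if and only if $G\setminus S$ is connected.
\end{lemma}

\begin{proof}
For $\lambda\in\RR^E$, the equation $\sum_e\lambda_ep_e=0$ says that the signed
sum of $\lambda$ around every $C_h$ is zero. This holds if and only if there is
a function $\pi\colon V\to\RR$ with $\lambda_e=\pi(v)-\pi(u)$ for every edge $e$
directed from $u$ to $v$. Indeed, such differences telescope around a cycle.
Conversely, we can choose $\pi$ to fit the tree edges, and then each $C_h$
forces it to fit the non-tree edge of $C_h$.

Such a $\lambda$ vanishes outside $S$ exactly when $\pi$ is constant on each
component of $G\setminus S$, and it vanishes everywhere exactly when $\pi$ is
constant. So there is a nonzero dependency within $S$ exactly when
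$G\setminus S$ has more than one component.\qed
\end{proof}

\head{Determinants.}
One determinant tests polynomials for independence.

\begin{lemma}\label{lem:det}
Polynomials $q_1,\dots,q_t\in\RR[x]$ are linearly independent over $\RR$ if and
only if $\det\big(q_j(x^i)\big)_{i,j\in[t]}$ is not the zero polynomial.
\end{lemma}

\begin{proof}
A dependency among the $q_j$ is also a dependency among the columns. So let the
$q_j$ be independent. While two of them have the same degree, lower the degree
of one by subtracting a multiple of the other. This preserves independence and
the determinant. After reordering we may thus assume that their degrees satisfy
$0\le d_1<\dots<d_t$. In the expansion of the determinant, the term of a
permutation $\rho$ has degree $\sum_i i\,d_{\rho(i)}$. Swapping an inverted pair
of $\rho$ strictly increases this sum. So the term of the identity has larger
degree than every other term, and it does not cancel.\qed
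\end{proof}

For a sequence $\sigma=(e_1,\dots,e_t)$ of edges of $G$ and a set
$I=\{i_1<\dots<i_t\}\subseteq[k]$, define
\[
  \Delta_I(\sigma)=\det\big(p_{e_b}(x^{i_a})\big)_{a,b\in[t]}\in\mathbb{Z}[x].
\]
The empty determinant is $1$. Call $\sigma$ \emph{removable} if its edges are
distinct and $G$ stays connected when they are deleted. A repeated edge gives
two equal columns, so by Lemmas~\ref{lem:cuts} and~\ref{lem:det},
\begin{equation}\label{eq:removable}
  \Delta_{[t]}(\sigma)\ne0\iff\sigma\text{ is removable}.
\end{equation}
Let $\sigma e$ denote $\sigma$ with the edge $e$ appended, and let
$s(i,I)=(-1)^{|\{i'\in I\,:\,i'>i\}|}$. For $|I|=t+1$, Laplace expansion along
the last column gives
\begin{equation}\label{eq:laplace}
  \Delta_I(\sigma e)=\sum_{i\in I}s(i,I)\,p_e(x^i)\,
  \Delta_{I\setminus\{i\}}(\sigma).
\end{equation}

\section{Undirected Eulerian Edge Deletion}\label{sec:undirected}

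For $T\subseteq V$, a set $S\subseteq E$ is a \emph{$T$-join} if the vertices of
odd degree in $(V,S)$ are exactly those of $T$. As in~\cite{GoyalMPPS18}, we
treat the two undirected problems through a common generalization.

\parproblem{\CCTJ}{A connected graph $G=(V,E)$, a set $T\subseteq V$ and an
integer $k$.}
{Is there a $T$-join $S$ with $|S|\le k$ such that $G\setminus S$ is connected?}

Form a graph $H$ from $G$ by adding a new vertex $z$ and the set
$Z=\{zv: v\in T\}$ of new edges, which we call \emph{links}. A set
$S\subseteq E$ is a $T$-join exactly when every vertex of $V$ has even degree in
$S\cup Z$. In that case so does $z$, because the sum of all degrees is even.
Hence
\begin{equation}\label{eq:even}
  S\text{ is a $T$-join}\iff S\cup Z\text{ is even}.
\end{equation}
Each vertex of $T$ is an end of an edge of any $T$-join. So we answer
\textsc{No} if $|Z|>2k$, and assume from now on that $|Z|\le2k$.

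The \emph{trace} $\sigma_W$ of a walk $W$ in $H$ is its sequence of edges with
the links left out. A \emph{tour} is a closed walk in $H$ from $z$ which uses
every link exactly once; it may repeat edges of $G$. If $Z=\emptyset$, then the
walk with no edges is a tour.

\begin{lemma}\label{lem:tour}
There is a solution if and only if some tour has a removable trace of length at
most $k$. The edges of any such trace form a solution.
\end{lemma}

\begin{proof}
Let $S$ be the edge set of such a trace. Then $|S|\le k$ and $G\setminus S$ is
connected. The tour repeats no edge, so $S\cup Z$ is even, and $S$ is a solution
by~\eqref{eq:even}.

Conversely, let $S$ be a solution. Then $S\cup Z$ is even, so some closed walk
from $z$ uses every edge of the component of $z$ in $(V\cup\{z\},S\cup Z)$
exactly once. This component contains all the links, so the walk is a tour. Its
trace consists of distinct edges of $S$, and deleting a subset of $S$ leaves $G$
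connected.\qed
\end{proof}

For $0\le t\le k$ let
\[
  P_t=\sum_W\Delta_{[t]}(\sigma_W)^2,
\]
where $W$ ranges over the tours with a trace of length $t$. A sum of squares of
real polynomials is zero only if every term is zero. So
Lemma~\ref{lem:tour} and~\eqref{eq:removable} give
\begin{equation}\label{eq:criterion}
  \text{there is a solution}\iff P_t\ne0\text{ for some }t\in\{0,\dots,k\}.
\end{equation}

We compute the $P_t$ by dynamic programming. For $v\in V\cup\{z\}$,
$Y\subseteq Z$, and $I,J\subseteq[k]$ with $|I|=|J|$, define
\[
  \DD[v,Y,I,J]=\sum_W\Delta_I(\sigma_W)\,\Delta_J(\sigma_W).
\]
Here $W$ ranges over the walks from $z$ to $v$ which use each link of $Y$
exactly once, use no other link, and have a trace of length $|I|$. Thus
$P_t=\DD[z,Z,[t],[t]]$. The entry $\DD[v,\emptyset,\emptyset,\emptyset]$ is $1$
if $v=z$ and $0$ otherwise.

\begin{lemma}\label{lem:rec}
If $|Y|+|I|\ge1$, then
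\begin{align*}
  \DD[v,Y,I,J]={}&\sum_{\substack{f\in Y\\u\xrightarrow{f}v}}
     \DD[u,Y\setminus\{f\},I,J]\\
  &+\sum_{\substack{e\in E\\u\xrightarrow{e}v}}\ \sum_{\substack{i\in I\\j\in J}}
     s(i,I)\,s(j,J)\,p_e(x^i)\,p_e(x^j)\,
     \DD[u,Y,I\setminus\{i\},J\setminus\{j\}].
\end{align*}
\end{lemma}

\begin{proof}
Group the walks by their last edge. If it is a link $f$, then removing it does
not change the trace; this gives the first sum. If it is an edge $e\in E$, then
the trace is $\sigma e$, where $\sigma$ is the trace of the rest of the walk.
Applying~\eqref{eq:laplace} to both $\Delta_I(\sigma e)$ and
$\Delta_J(\sigma e)$ gives the second sum.\qed
\end{proof}

\head{Algorithm, Correctness and Running Time.}
The algorithm fills the table by Lemma~\ref{lem:rec}, in increasing order of
$|Y|+|I|$. It answers \textsc{Yes} if some $P_t$ is nonzero, and \textsc{No}
otherwise. It is correct by~\eqref{eq:criterion}.

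\begin{lemma}\label{lem:time}
The algorithm runs in time $\OO(16^kk^5m^3)$, and $m$ further runs suffice to
find a solution if there is one.
\end{lemma}

\begin{proof}
Each $\Delta_I(\sigma)$ has degree at most $k^2m$, and the absolute values of
its coefficients sum to at most $k!\,m^k$. An entry is a sum over at most
$(m+2k)^{3k}$ walks, since each has $|Y|+|I|\le3k$ edges. As $k\le m$, every
polynomial which we compute has degree $\OO(k^2m)$ and integer coefficients of
absolute value $m^{\OO(k)}$. It therefore occupies $\OO(k^3m)$ words.
Multiplying it by $p_e(x^i)$ takes at most $m$ shifted additions or
subtractions. So one term of the recurrence costs $\OO(k^3m^2)$ time. There are
at most $2^{2k}\cdot2^k\cdot2^k=16^k$ triples $(Y,I,J)$. For each triple, the
$n+1=\OO(m)$ entries have $\OO(k^2m)$ terms in total. This gives the time bound.

To find a solution, note that Lemma~\ref{lem:rec} remains valid if we restrict
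traces, and the sum over $e$, to a set $A\subseteq E$ while keeping the labels.
Start with $A=E$, and drop each edge in turn from $A$ if the answer is still
\textsc{Yes} without it. At the end some tour has a removable trace of length at
most $k$ within $A$. This trace contains all of $A$, since any other edge would
have been dropped. So $A$ is a solution by Lemma~\ref{lem:tour}.\qed
\end{proof}

Deleting $S$ changes the degree parity at exactly the vertices of odd degree in
$(V,S)$. So \UEED\ is \CCTJ\ with $T$ the set of odd-degree vertices of $G$, and
\UCOED\ is \CCTJ\ with $T$ the set of even-degree vertices. This proves
Theorem~\ref{thm:main} for these two problems.

\section{Directed Eulerian Edge Deletion}\label{sec:directed}

For a digraph $G$, only the links change. By Proposition~\ref{prop:euler} a
connected balanced digraph is strongly connected. So a set $S$ of at most $k$
arcs is a solution exactly when $G\setminus S$ is connected and balanced.

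Let $b(v)$ be the out-degree of $v$ in $G$ minus its in-degree. Form $H$ by
adding a new vertex $z$ and the following set $Z$ of links: $b(v)$ parallel arcs
from $z$ to $v$ if $b(v)>0$, and $-b(v)$ parallel arcs from $v$ to $z$ if
$b(v)<0$. Parallel links are distinct elements of $Z$.

The digraph $G\setminus S$ is balanced exactly when, at every $v\in V$,
out-degree minus in-degree in $(V,S)$ equals $b(v)$. This says that every vertex
of $V$ is balanced in $S\cup Z$. In that case so is $z$, because the sum of all
out-degrees equals the sum of all in-degrees. Hence
\begin{equation}\label{eq:balanced}
  G\setminus S\text{ is balanced}\iff S\cup Z\text{ is balanced}.
\end{equation}
Such a set $S$ has at least $|b(v)|$ arcs at each $v$, so $|Z|\le2|S|$. We may
therefore again answer \textsc{No} if $|Z|>2k$.

Define traces, tours, $P_t$ and $\DD$ as in Section~\ref{sec:undirected}, with
walks now following arcs. The proof of Lemma~\ref{lem:tour} applies with
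``balanced'' for ``even'' and~\eqref{eq:balanced} for~\eqref{eq:even}.
Section~\ref{sec:prelims} covers digraphs, so~\eqref{eq:criterion} holds as
well. The proofs of Lemmas~\ref{lem:rec} and~\ref{lem:time} apply unchanged.
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}

We have reduced the three deletion problems to testing a sum of squared
determinants for zero, and computed this sum with one recurrence. The base $16$
is the product of a factor $4$ for the subsets of links and a factor $4$ for the
pairs of minors. The randomized algorithm of~\cite{EibenKW25} has base $2$, and
it would be interesting to match this deterministically.

\begin{thebibliography}{99}

\bibitem{BangJensenG}
J.~Bang-Jensen and G.~Gutin.
\newblock \emph{Digraphs: Theory, Algorithms and Applications}.
\newblock Springer, 2nd edition, 2009.

\bibitem{BrandDH18}
C.~Brand, H.~Dell, and T.~Husfeldt.
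\newblock Extensor-coding.
\newblock In \emph{STOC}, 2018. arXiv:1804.09448.

\bibitem{BrandP20}
C.~Brand and K.~Pratt.
\newblock An algorithmic method of partial derivatives.
\newblock arXiv:2005.05143, 2020.

\bibitem{CaiY11}
L.~Cai and B.~Yang.
\newblock Parameterized complexity of even/odd subgraph problems.
\newblock \emph{J. Discrete Algorithms}, 9:231--240, 2011.

\bibitem{CyganMPPS14}
M.~Cygan, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and I.~Schlotter.
\newblock Parameterized complexity of Eulerian deletion problems.
\newblock \emph{Algorithmica}, 68:41--61, 2014.

\bibitem{Diestel}
R.~Diestel.
\newblock \emph{Graph Theory}.
\newblock Springer, 5th edition, 2017.

\bibitem{EibenKW25}
E.~Eiben, T.~Koana, and M.~Wahlstr\"om.
\newblock Determinantal sieving.
\newblock \emph{TheoretiCS}, Article~21, 2025. arXiv:2304.02091.

\bibitem{GabizonR08}
A.~Gabizon and R.~Raz.
\newblock Deterministic extractors for affine sources over large fields.
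\newblock \emph{Combinatorica}, 28:415--440, 2008.

\bibitem{GoyalMPPS18}
P.~Goyal, P.~Misra, F.~Panolan, G.~Philip, and S.~Saurabh.
\newblock Finding even subgraphs even faster.
\newblock \emph{J. Comput. Syst. Sci.}, 97:1--13, 2018. arXiv:1409.4935.

\bibitem{LokshtanovMPS18}
D.~Lokshtanov, P.~Misra, F.~Panolan, and S.~Saurabh.
\newblock Deterministic truncation of linear matroids.
\newblock \emph{ACM Trans. Algorithms}, 14(2), 2018. arXiv:1404.4506.

\bibitem{Oxley}
J.~Oxley.
\newblock \emph{Matroid Theory}.
\newblock Oxford University Press, 2nd edition, 2011.

\end{thebibliography}
\end{document}
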